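\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Lie}{{\mathcal L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\title{Existence and classification of Hamiltonian moment closures of the Vlasov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Closures of the Vlasov moment equations are studied for which the truncated Lie--Poisson bracket satisfies the Jacobi identity. In two and three space dimensions such a closure, retaining all moments up to order $K\geqslant2$, is shown to exist if and only if $K\geqslant3$. In every dimension $d\geqslant2$ there is none of order two, and there are closures of all large orders. None of them is hyperbolic, and those with a nonnegative distribution come from Waring decompositions. In one dimension all closures with at least four moments are listed. The cases of 13 and 20 moments are worked out.
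\end{abstract}

\section{Introduction and discussion}

The Vlasov equation
\begin{equation}\label{eq:vlasov}
 f_t+p\cdot\nabla_xf+E\cdot\nabla_pf=0\,,\qquad x,p\in\R^d,
\end{equation}
with a self-consistent electric field $E$, is Hamiltonian with respect to the Lie--Poisson bracket
\begin{equation}\label{eq:LP}
 \{F,G\}=\int f\left[\frac{\delta F}{\delta f},\frac{\delta G}{\delta f}\right]dx\,dp\,,
 \qquad [X,Y]=\nabla_xX\cdot\nabla_pY-\nabla_pX\cdot\nabla_xY .
\end{equation}
On the velocity moments of $f$ it induces the Kupershmidt--Manin bracket~\cite{KM,GHT}, which is of hydrodynamic type~\cite{DN}. A fluid model retains finitely many moments and declares the others to be functions of these. Moments of order at most one form a subalgebra. Once the pressure is retained, the substitution usually destroys the Jacobi identity~\cite{GC}. The Hamiltonian closure problem asks which substitutions preserve it, and whether there are any for a given set of moments.

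For $d=1$, M.~Perin, C.~Chandre, P.~Morrison and E.~Tassi solved the problem for three moments~\cite{P3}, and for four moments under a scaling assumption~\cite{P4}. Further four-moment closures were found by C.~Chandre and B.~Shadwick~\cite{CS}. Cold streams~\cite{Zak} and water-bags~\cite{PN} give examples with arbitrarily many moments. In any dimension, J.~Burby~\cite{Burby}, following C.~Scovel and A.~Weinstein~\cite{SW}, constructed Hamiltonian models whose unknowns are the moments together with an auxiliary field. To our knowledge no classification was known beyond four moments, and for $d\geqslant2$ it was not known at which orders the bracket can be closed on the moments alone.

Let all moments of order at most $K\geqslant2$ be retained. We prove the following.
\begin{itemize}
\item[$(i)$] For $d=2,3$ a Hamiltonian closure exists if and only if $K\geqslant3$. For every $d\geqslant2$ there is none with $K=2$, and there is one for each sufficiently large $K$ (Theorems~\ref{thm:two} and~\ref{thm:exist}).
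\item[$(ii)$] For $d\geqslant2$ no Hamiltonian closure is hyperbolic (Corollary~\ref{cor:hyp}). Those with a nonnegative distribution consist of cold streams. They exist precisely when $d+1$ divides the number of moments, $K\ne2$, and $(d,K)\ne(2,4),(4,3),(4,4)$ (Theorem~\ref{thm:pos}).
\item[$(iii)$] For $d=1$ and $K\geqslant3$ the Hamiltonian closures are labeled, near a generic point, by a partition of $K+1$ and one constant for each part, the constants having sum zero (Theorem~\ref{thm:one}).
\end{itemize}
The proofs attach to every state of the fluid an ideal of finite codimension in the ring of polynomials in $p$. This turns the closure problem into one of polynomial interpolation.

Two questions are left open. For each $d\geqslant4$, existence remains undecided at finitely many orders. For $d\geqslant2$, closures that are not nonnegative are characterized but not listed. We also stress that the results concern truncations of~\eqref{eq:LP}, and not other brackets which a fluid model might admit.

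Section~\ref{sec:prel} fixes notation and recalls two theorems on interpolation. The ideal is constructed in section~\ref{sec:ideal}. Section~\ref{sec:one} treats $d=1$, and section~\ref{sec:several} derives the restrictions valid for $d\geqslant2$. Existence is proved in section~\ref{sec:exist}, with six small cases collected in appendix~\ref{app}. Section~\ref{sec:ex} contains two examples in three dimensions.

\section{Preliminaries}\label{sec:prel}

Let $P=\R[p_1,\dots,p_d]$ and $\partial_i=\partial/\partial p_i$. The space $P_K$ of polynomials of degree at most $K$ has dimension $N(d,K)=\binom{d+K}{K}$. A product of subspaces of $P$ means the span of the products.

\begin{definition}
A \emph{moment space} is a finite dimensional graded subspace $V\subset P$ with $P_2\subset V$ and $\partial_iV\subset V$ for all $i$. Put $W=\sum_iV\cdot\partial_iV$. A \emph{closure} is a smooth map $m\mapsto\av{\,\cdot\,}_m\in W^*$, defined on a nonempty open set $U\subset V^*$, such that $\av{a}_m=m(a)$ for $a\in V$. It is \emph{of order} $K$ if $V=P_K$.
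\end{definition}

Since $P_1\subset\partial_iV$, we have $V\cdot P_1\subset W$. For $V=P_K$ we have $W=P_{2K-1}=\sum_i\partial_i(V\cdot V)$. The fluid equations for a smooth field $m\colon\R^d\to U$ are
\begin{equation}\label{eq:fluid}
 \av{a}_t+\sum_i\av{p_ia}_{x_i}=\sum_iE_i\av{\partial_ia}\,,\qquad a\in V.
\end{equation}
Variational derivatives of local functionals of $m$ take values in $V$, and the truncated bracket is
\begin{equation}\label{eq:br}
 \{F,G\}=\int\Bigl\langle\Bigl[\frac{\delta F}{\delta m},\frac{\delta G}{\delta m}\Bigr]\Bigr\rangle_{m(x)}dx\,.
\end{equation}

\begin{definition}
A closure is \emph{Hamiltonian} if \eqref{eq:br} satisfies the Jacobi identity.
\end{definition}

As usual, the identity is tested on the linear functionals $\int m(X)\,dx$, with $X\colon\R^d\to V$ smooth and compactly supported.

The cotangent space of $U$ is $V$. Hence the differential of the closure is a projection
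\[
 R=R_m\colon W\to V,\qquad Rg=d\av{g}\,.
\]
Integration by parts gives
\begin{equation}\label{eq:parts}
 \int\av{[X,Y]}\,dx=-\int\sum_j\Bigl(m_{x_j}\bigl(R(X\partial_jY)\bigr)+\av{\partial_j(XY_{x_j})}\Bigr)dx\,.
\end{equation}
Thus the bracket depends only on $R$ and on the values of the closure on $\sum_j\partial_j(V\cdot V)$. The variational derivative of the left side of~\eqref{eq:parts} is $R[X,Y]$. So the Jacobi identity reads
\begin{equation}\label{eq:jac}
 \int\sum_{\rm cyclic}\sum_j\Bigl(m_{x_j}\bigl(R(R[X,Y]\cdot\partial_jZ)\bigr)
 +\av{\partial_j(R[X,Y]\cdot Z_{x_j})}\Bigr)dx=0\,.
\end{equation}

A \emph{distribution} will mean an element $f\in P^*$. We represent it by the formal series $\hat f(\xi)=f(e^{\xi\cdot p})$. Multiplication by $p_i$ then becomes $\partial/\partial\xi_i$, and $f\circ\partial_i$ becomes $\xi_i\hat f$. If $f$ annihilates an ideal of finite codimension, $\hat f$ is an exponential polynomial $\sum_vq_v(\xi)e^{\xi\cdot v}$, where $v$ runs over the complex zeros of the ideal. A complex space of exponential polynomials which is stable under differentiation contains each summand $q_ve^{\xi\cdot v}$ of each of its elements.

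\begin{theorem}[\cite{AH}]\label{thm:AH}
Vanishing together with the first derivatives at $r$ general points imposes $\min\{r(d+1),N(d,K)\}$ conditions on $P_K$. The only exceptions are $K=2$ with $2\leqslant r\leqslant d$, and $(d,K,r)=(2,4,5),(3,4,9),(4,3,7),(4,4,14)$, where fewer conditions are imposed.
\end{theorem}

\begin{theorem}[\cite{GM}]\label{thm:GM}
Let $d,K\geqslant2$. A general complex form of degree $K$ in $d+1$ variables has a unique shortest decomposition into a sum of $K$-th powers of linear forms if and only if $(d,K)=(2,5)$ or $(3,3)$.
\end{theorem}

\section{The ideal of a Hamiltonian closure}\label{sec:ideal}

In this section we exclude the case $d=1$, $V=P_2$, which is solved in~\cite{P3} and where the closure contains an arbitrary function. The three lemmas below concern a Hamiltonian closure. For $g\in\partial_iV$ define an operator on $V$ by $M(g)a=R(ga)$, and put $M_k=M(p_k)$. The passage from commuting multiplication operators to an ideal is familiar from computer algebra~\cite{Mour}.

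\begin{lemma}\label{lem:comm}
The operators $M_k$ commute. The formula $Rg=g(M_1,\dots,M_d)1$ extends $R$ to a projection $P\to V$ whose kernel is an ideal.
\end{lemma}
\begin{proof}
Let $a,b,c\in V$. In~\eqref{eq:jac} take $X=\varphi(x)a$, and let $Y=b$, $Z=c$ near the support of $\varphi$. As $\varphi$ is arbitrary, every field $m$ satisfies
\begin{equation}\label{eq:S}
 \sum_{i,j}\bigl(m_{x_j}(S_{ij})\bigr)_{x_i}=0\,,\qquad
 S_{ij}=M(\partial_jc)M(\partial_ib)a-M(\partial_jb)M(\partial_ic)a\,.
\end{equation}
The coefficient of $m_{x_ix_i}$ gives $S_{ii}=0$. Hence for each $i$ the operators $M(g)$, $g\in\partial_iV$, commute. All the $M_k$ are among them.

Put $R'g=g(M)1$. We have $R'1=1$. If $g\in V$ is homogeneous of degree $n>0$, Euler's formula and induction on $n$ give
\[
 nR'g=\sum_iM_iR'\partial_ig=\sum_iR(p_i\partial_ig)=ng\,.
\]
So $R'$ is the identity on $V$. For $a\in V$ and $g\in\partial_iV$ it follows that
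\[
 R(ga)=M(g)\,a(M)1=a(M)M(g)1=a(M)g=R'(ga)\,.
\]
Thus $R'$ extends $R$. Its kernel is an ideal because $R'(hg)=h(M)R'g$.
\end{proof}

We write $\omega_g$ for $Rg$ regarded as a one-form on $U$. The $M_k$ are fields of endomorphisms of the cotangent bundle, and $M_k\omega_g=\omega_{p_kg}$.

\begin{lemma}\label{lem:closed}
All the forms $\omega_g$, $g\in P$, are closed.
\end{lemma}
\begin{proof}
For $g\in W$ the form is exact. Next we treat $g\in V\cdot P_2$. If $d=1$, then $V\supset P_3$ and $V\cdot P_2\subset W$. Let $d\geqslant2$. By Lemma~\ref{lem:comm}, $S_{ij}=\omega_g$ with
\[
 g=a\,(\partial_ib\,\partial_jc-\partial_jb\,\partial_ic)\,.
\]
This is skew in $i,j$, so \eqref{eq:S} becomes $\sum_{i<j}dS_{ij}(m_{x_i},m_{x_j})=0$. Hence each $S_{ij}$ is closed. For $i\ne j$, the choices $(b,c)=(p_i^2,p_ip_j)$ and $(p_i^2,p_j^2)$ give $g=2ap_i^2$ and $g=4ap_ip_j$. Together with $V\cdot P_1$ these span $V\cdot P_2$.

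We finish with a Lenard chain argument, cf.~\cite{Magri}. Let $\ell$ be a linear form in $p$, and let $A$ be the transpose of $\ell(M)$, acting on tangent vectors. For any one-form $\omega$, the Nijenhuis torsion $N_A$ satisfies
\[
 -\omega(N_A(u,w))=d\omega(Au,Aw)-d(\omega A)(Au,w)-d(\omega A)(u,Aw)+d(\omega A^2)(u,w)\,.
\]
The right side vanishes for $\omega=\omega_a$, $a\in V$. These forms span the cotangent space, so $N_A=0$. The same identity now shows by induction that every $\omega_{\ell^n}$ is closed. Powers of linear forms span $P$.
\end{proof}

Let $e_i$ be the linear vector field on $U$ given by $e_i\av{a}=\av{\partial_ia}$, $a\in V$. The fields $e_i$ commute, and $\omega_g(e_i)=\av{\partial_iRg}$.

\begin{lemma}\label{lem:boost}
For $g\in V\cdot V$ we have $\omega_g(e_i)=\av{\partial_ig}$. For all $g\in P$ we have $d\bigl(\omega_g(e_i)\bigr)=\omega_{\partial_ig}$.
\end{lemma}
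\begin{proof}
Put $G(a,c)=\av{\partial_i(ac)}$. In~\eqref{eq:jac} take $m$ constant and $X=\varphi_1a$, $Y=\varphi_2b$, $Z=\varphi_3c$. The result is a trilinear form in the $\varphi$'s with constant coefficients. Its symbol must vanish on wave vectors with sum zero. Take these along the $x_i$ axis, with components $\kappa_1,\kappa_2,\kappa_3$. The symbol is then a combination of $\kappa_1\kappa_2$, $\kappa_2\kappa_3$, $\kappa_3\kappa_1$, which are linearly independent on the plane $\kappa_1+\kappa_2+\kappa_3=0$. The coefficient of $\kappa_3\kappa_1$ gives
\[
 G(M(\partial_ib)a,c)=G(a,M(\partial_ib)c)\,.
\]
So all the $M_k$ are symmetric with respect to $G$. Therefore
\[
 G(a,c)=G(1,a(M)c)=\av{\partial_iR(ac)}\,,
\]
which is the first claim.

By Lemma~\ref{lem:closed}, the second claim says that $\Lie_{e_i}\omega_g=\omega_{\partial_ig}$. The first claim implies this for $g\in V\cdot V$. Comparing $g=a$ with $g=p_ka$, for $a\in V$, we get $\Lie_{e_i}M_k=\delta_{ik}$. Since $\omega_g=g(M)\omega_1$ and $\Lie_{e_i}\omega_1=0$, the Leibniz rule gives the claim for all $g$.
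\end{proof}

\begin{definition}
An \emph{admissible family} is a family of distributions $f_m$, $m\in U$, with all $f_m(g)$ smooth and $f_m|_V=m$, such that for every $m$
\par{(i)} $I_m=\{g\in P:\ d(f(g))=0\text{ at }m\}$ is an ideal;
\par{(ii)} $f_m(\partial_ig)=0$ for all $g\in I_m$ and all $i$.
\end{definition}

Here $P=V\oplus I_m$, and the tangent space of the family is $T_m=I_m^\perp\subset P^*$. In terms of series, the two conditions say that
\begin{equation}\label{eq:adm}
 \hat T_m\text{ is stable under all }\partial/\partial\xi_i\text{ and contains all }\xi_i\hat f_m\,.
\end{equation}
In particular, both $p\cdot\nabla_xf$ and $E\cdot\nabla_pf$ in~\eqref{eq:vlasov} are tangent to the family.

\begin{proposition}\label{prop:crit}
The restriction of an admissible family to $W$ is a Hamiltonian closure. Conversely, for every Hamiltonian closure there is a unique admissible family which has the same differential $R$ on $W$ and the same values on $\sum_i\partial_i(V\cdot V)$. It defines the same bracket, and for $V=P_K$ it extends the closure.
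\end{proposition}
\begin{proof}
For an admissible family, \eqref{eq:parts} holds for test functions with values in any $P_n$, with $R$ the projection along $I_m$. By (i) and (ii), its right side does not change when $X$ is replaced by $RX$. Hence
\[
 \int\av{[R[X,Y],Z]}\,dx=\int f([[X,Y],Z])\,dx\,,
\]
and the Jacobi identity follows from that of $[\,\cdot\,,\cdot\,]$.

Given a Hamiltonian closure, put $\phi_i(g)=\omega_g(e_i)$. By Lemma~\ref{lem:boost}, $\phi_i(\partial_jg)=e_i(\omega_g(e_j))$. This is symmetric in $i,j$, because $\omega_g$ is closed and $[e_i,e_j]=0$. Also $\phi_i(1)=0$.

The divergence $P^d\to P$ is onto. Its kernel is spanned by the constant vectors and by the vectors with $\partial_jg$ in place $i$ and $-\partial_ig$ in place $j$. So there is a unique $f_m\in P^*$ with
\begin{equation}\label{eq:f}
 f_m(\partial_ig)=\phi_i(g)=m(\partial_iR_mg)\,,\qquad g\in P,\quad 1\leqslant i\leqslant d.
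\end{equation}
Lemma~\ref{lem:boost} gives $d(f(g))=\omega_g$ for all $g$. Thus $I_m=\ker R_m$ is an ideal, and (ii) follows from~\eqref{eq:f}. The same lemma shows that $f$ agrees with the closure on $\sum_i\partial_i(V\cdot V)$. This space contains $V$, since $\sum_i\partial_i(p_ia)=(d+n)a$ for $a$ homogeneous of degree $n$.

Finally, any admissible family with the given $R|_W$ has the same operators $M_k$, hence the same $R$ on $P$. By (ii) it satisfies~\eqref{eq:f}. This proves uniqueness.
\end{proof}

\section{Closures in one dimension}\label{sec:one}

Fix a partition $K+1=k_1+\dots+k_r$ and constants $h_1,\dots,h_r$ with sum zero. Consider the distributions
\begin{equation}\label{eq:one}
 f(g)=\sum_{a=1}^r\Bigl(h_a\int_0^{v_a}g(p)\,dp+\sum_{j=0}^{k_a-2}c_{aj}\,g^{(j)}(v_a)\Bigr),
\end{equation}
which depend on the $K+1$ parameters $v_a$, $c_{aj}$. Equivalently,
\begin{equation}\label{eq:onehat}
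 \xi\hat f=\sum_aq_a(\xi)e^{\xi v_a},\qquad q_a=h_a+\sum_jc_{aj}\xi^{j+1}.
\end{equation}
We require that the $v_a$ be distinct and that $q_a$ be nonzero of degree exactly $k_a-1$. The data may be complex, provided that they are permuted by complex conjugation.

\begin{theorem}\label{thm:one}
Let $d=1$ and $K\geqslant3$. The moments of order at most $K$ are local coordinates on each family~\eqref{eq:one}, and the resulting closure is Hamiltonian. Every Hamiltonian closure of order $K$ has this form near each point of a dense open subset of $U$.
\end{theorem}
\begin{proof}
A variation of~\eqref{eq:onehat} is
\begin{equation}\label{eq:var}
 \xi\,\delta\hat f=\sum_a(\delta q_a+\xi q_a\,\delta v_a)\,e^{\xi v_a}.
\end{equation}
If the $h_a$ are fixed and $\deg q_a=k_a-1$, the variations $\delta\hat f$ span the space with basis $\xi^je^{\xi v_a}$, $j<k_a$. This space satisfies~\eqref{eq:adm}. It is the annihilator of the ideal generated by $\prod_a(p-v_a)^{k_a}$, which is complementary to $P_K$. This proves the first assertion.

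Conversely, take the admissible family of a Hamiltonian closure. The ideal $I_m$ is generated by $p^{K+1}-R_mp^{K+1}=\prod_a(p-v_a)^{k_a}$. On a dense open set the multiplicities are locally constant and the roots are smooth. Condition~(ii) gives $\xi\hat f=\sum_aq_ae^{\xi v_a}$ with $\deg q_a<k_a$, and setting $\xi=0$ gives $\sum_aq_a(0)=0$.

Every $\delta\hat f$ lies in $\hat T_m$, so it is an exponential polynomial. By~\eqref{eq:var} this forces $\delta q_a(0)=0$. Hence the $h_a=q_a(0)$ are constant. Since the variations span a space of dimension $K+1$, each $q_a$ is nonzero of degree $k_a-1$.
\end{proof}

\begin{remark}
Water-bags~\cite{PN} have all $k_a=1$. Cold streams~\cite{Zak} have all $k_a=2$ and $h_a=0$. The partition with one part gives a single moving multipole, as in~\cite{SW,Burby}. Cauchy transforms of the general family~\eqref{eq:one} are sums of rational and logarithmic terms, of a kind known as superpotentials~\cite{FS}. The point of the theorem is that the list is complete.
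\end{remark}

\section{Restrictions in several dimensions}\label{sec:several}

Throughout this section $d\geqslant2$, and $f_m$ is the admissible family of a Hamiltonian closure. Tangent spaces are complexified where needed.

\begin{lemma}\label{lem:finite}
Each $\hat f_m$ is an exponential polynomial $\sum_vq_ve^{\xi\cdot v}$.
\end{lemma}
\begin{proof}
By (ii), $\xi_i\hat f=\sum_vq_{i,v}e^{\xi\cdot v}$ with polynomials $q_{i,v}$. Then $\xi_jq_{i,v}=\xi_iq_{j,v}$. Taking $j\ne i$ shows that $\xi_i$ divides $q_{i,v}$.
\end{proof}

\begin{corollary}\label{cor:hyp}
For any moment space, any state $m\ne0$ and any direction $n\ne0$, the flux Jacobian of~\eqref{eq:fluid} in the direction $n$ is not diagonalizable.
\end{corollary}
\begin{proof}
The Jacobian is the transpose of $\sum_in_iM_i$. It is therefore the operator $n\cdot\nabla_\xi$ on $\hat T_m$. Choose $v$ with $q_v\ne0$. By~\eqref{eq:adm}, $\hat T_m$ contains the generalized eigenvector $(n\cdot\xi)\,q_v\,e^{\xi\cdot v}$. It is not an eigenvector, because the polynomial $(n\cdot\xi)q_v$ is not constant in the direction $n$.
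\end{proof}

Thus the closures of Grad~\cite{Grad} near equilibrium and the entropy closures of Levermore~\cite{Lev} are not Hamiltonian, whatever values one assigns to the moments that do not enter their fluxes.

\begin{theorem}\label{thm:two}
For $d\geqslant2$ there is no Hamiltonian closure of order two.
\end{theorem}
\begin{proof}
Suppose there is one. Since $P=P_2\oplus I_m$, no nonzero element of $\hat T_m$ is $O(\xi^3)$. This property and~\eqref{eq:adm} are preserved by complex affine changes of $p$. Choose $m$ with density $\rho\ne0$ and nondegenerate covariance matrix. After such a change,
\[
 \hat f=\rho\,\bigl(1+\tfrac12\,\xi\cdot\xi\bigr)+O(\xi^3)\,.
\]
By~\eqref{eq:adm}, $\hat T_m$ contains
\[
 \frac{\partial(\xi_i\hat f)}{\partial\xi_j}-\frac{\partial(\xi_j\hat f)}{\partial\xi_i}
 =\Bigl(\xi_i\frac{\partial}{\partial\xi_j}-\xi_j\frac{\partial}{\partial\xi_i}\Bigr)\hat f\,.
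\]
These elements are $O(\xi^3)$, so they vanish. Each summand $q_ve^{\xi\cdot v}$ of $\hat f$ is then rotation invariant. If $q_v\ne0$, the terms of highest degree give $\xi_iv_j-\xi_jv_i=0$ for all $i,j$, that is, $v=0$.

So $\hat f$ is a polynomial in $\xi\cdot\xi$, of some degree $n\geqslant1$. The Laplacian in $\xi$ satisfies
\[
 \Delta\bigl(\xi_1(\xi\cdot\xi)^k\bigr)=2k(2k+d)\,\xi_1(\xi\cdot\xi)^{k-1}.
\]
Hence $\Delta^n(\xi_1\hat f)$ is a nonzero multiple of $\xi_1$, and $\xi_1\in\hat T_m$. Then $\xi_1(\hat f-\rho)$ is a nonzero element of $\hat T_m$ which is $O(\xi^3)$, a contradiction.
\end{proof}

We call a Hamiltonian closure \emph{nonnegative} if $f_m(g^2)\geqslant0$ for all $g\in P$ and $m\in U$. For closures that scale linearly with $f$, this follows from a condition on the prescribed moments alone. The argument is of flat extension type, cf.~\cite{CF}.

\begin{proposition}\label{prop:real}
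Suppose that a Hamiltonian closure of order $K$ is homogeneous of degree one in $m$, and that $\av{g^2}\geqslant0$ for $g\in P_{K-1}$. Then it is nonnegative.
\end{proposition}
\begin{proof}
The $M_k$ are homogeneous of degree zero, so by~\eqref{eq:f} every $f(g)$ is homogeneous of degree one. Euler's formula gives $f_m(g)=m(R_mg)$, and thus $f_m(I_m)=0$. For $w\in I_m$ and $h\in P$ we obtain
\[
 f(h\,\partial_iw)=f(\partial_i(hw))-f(w\,\partial_ih)=0\,.
\]
So $\partial_iw$ lies in the ideal $J=\{g:f(gP)=0\}$. Every form of degree $K+1$ is the leading part of some $w\in I_m$. Hence every form of degree $K$ is the leading part of an element of $J$, and $P=P_{K-1}+J$. Since $f(g^2)$ depends only on $g$ modulo $J$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:pos}
Let $d\geqslant2$.
\par{(i)} On a dense open subset of $U$, a nonnegative Hamiltonian closure is given by
\begin{equation}\label{eq:streams}
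 f_m(g)=\sum_{a=1}^r\rho_a\,g(v_a)\,,\qquad\rho_a>0,\quad v_a\in\R^d,\quad r(d+1)=\dim V,
\end{equation}
where $\rho_a,v_a$ are local coordinates.
\par{(ii)} Such a closure of order $K\geqslant2$ exists if and only if $d+1$ divides $N(d,K)$, $K\ne2$, and $(d,K)\ne(2,4),(4,3),(4,4)$.
\par{(iii)} It is rational in the moments if and only if $(d,K)=(2,5)$ or $(3,3)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:finite}, the ideal $J=\{g:f(gP)=0\}$ has finite codimension $r$. The form $f(gh)$ is an inner product on $P/J$, and the multiplications by $p_i$ are commuting symmetric operators. Diagonalizing them gives $f(g)=\sum_{a=1}^r\rho_ag(v_a)$, with distinct real $v_a$ and $\rho_a>0$.

By~\eqref{eq:adm}, $\hat T_m$ contains all $e^{\xi\cdot v_a}$ and $\xi_ie^{\xi\cdot v_a}$. In particular $r$ is bounded. Being the rank of the form $f(gh)$, it is lower semicontinuous, hence locally constant on a dense open set. There $\rho_a$ and $v_a$ are smooth, so the listed elements span $\hat T_m$. This proves (i).

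The family~\eqref{eq:streams} always satisfies~\eqref{eq:adm}. Its ideal consists of the polynomials vanishing to second order at the points $v_a$. The moments of order at most $K$ are local coordinates exactly when this ideal is complementary to $P_K$. So (ii) follows from Theorem~\ref{thm:AH}.

These moments are, up to fixed factors, the coefficients of the form
\begin{equation}\label{eq:waring}
 \av{(y_0+y\cdot p)^K}=\sum_a\rho_a\,(y_0+y\cdot v_a)^K.
\end{equation}
If the closure is rational, so are the $M_k$, and by~\eqref{eq:f} so are all $f(g)$. These determine the unordered set of pairs $(\rho_a,v_a)$. Hence the closure is rational exactly when the map from such sets to forms is birational. Decompositions of length $r$ with a summand free of $y_0$ depend on fewer than $N(d,K)$ parameters, so a general form has none. Birationality is therefore uniqueness of the decomposition, and (iii) follows from Theorem~\ref{thm:GM}.
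\end{proof}

\section{Jets and existence of closures}\label{sec:exist}

A cold stream carries $d+1$ parameters, which causes the divisibility condition in Theorem~\ref{thm:pos}. We remove this condition by letting several streams merge along a curve. Here $d\geqslant1$.

\begin{definition}
A \emph{jet of length} $k\geqslant1$ is a curve $\gamma(t)=(v+t,y(t))$, where $v\in\R$ and $y$ is a polynomial of degree less than $k$ with values in $\R^{d-1}$. A polynomial $g$ \emph{vanishes on} $\gamma$ if $g\circ\gamma=O(t^k)$. It is \emph{singular along} $\gamma$ if $g(\gamma(0))=0$ and all $\partial_ig$ vanish on $\gamma$.
\end{definition}

The polynomials singular along $\gamma$ form an ideal $I_\gamma$ whose only zero is the base point $\gamma(0)$. It is defined by the $kd+1$ conditions
\begin{equation}\label{eq:jet}
 g\circ\gamma=O(t^{k+1})\,,\qquad(\partial_ig)\circ\gamma=O(t^k)\quad(2\leqslant i\leqslant d).
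\end{equation}
These are independent on $P$, as one sees by straightening $\gamma$ with a polynomial change of coordinates.

A \emph{type} is a finite list $\lambda=(k_1,\dots,k_r)$ of lengths. We put $|\lambda|=\sum k_a$ and $\|\lambda\|_d=\sum(k_ad+1)$, and write $1^s$ for $s$ parts equal to one.

\begin{definition}
Consider singularity along general jets of type $\lambda$ in $\R^d$. The type is \emph{independent} for $(d,K)$ if this imposes $\|\lambda\|_d$ independent conditions on $P_K$. It is \emph{complete} for $(d,K)$ if no nonzero element of $P_K$ satisfies these conditions. It is \emph{perfect} if it is both.
\end{definition}

Both properties are open, so it suffices to check them on one configuration of jets. Independence is preserved by shortening or deleting parts and by raising $K$. Completeness is preserved by lengthening or adding parts. For $d=1$, every type with $\|\lambda\|_1=K+1$ is perfect.

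\begin{proposition}\label{prop:perfect}
If a perfect type exists for $(d,K)$, with $K\geqslant3$, then so does a Hamiltonian closure of order $K$.
\end{proposition}
\begin{proof}
To a jet $\gamma$ of length $k$ and a polynomial $c(t)$ of degree less than $k$, with $c(0)\ne0$, assign the distribution
\[
 f(g)=\operatorname*{Res}_{t=0}\;g(\gamma(t))\,c(t)\,t^{-k}dt\,.
\]
It depends on the $kd+1$ parameters $c,y,v$. The variations of $c$ span the first $k$ Taylor coefficients of $g\circ\gamma$. Since $c(0)\ne0$, the variations of $y$ span the first $k$ coefficients of each $(\partial_ig)\circ\gamma$, $i\geqslant2$. Modulo these, the variation of $v$ is $kc(0)$ times the coefficient of $t^k$ in $g\circ\gamma$. By~\eqref{eq:jet}, the tangent space is $I_\gamma^\perp$. Clearly $f(\partial_ig)=0$ for $g\in I_\gamma$.

Add such distributions over general jets $\gamma_a$ of the perfect type. The sum depends on $N(d,K)$ parameters, and its tangent space is the annihilator of $\bigcap_aI_{\gamma_a}$. This ideal is complementary to $P_K$. So the moments of order at most $K$ are local coordinates, and the family is admissible. Proposition~\ref{prop:crit} applies.
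\end{proof}

\begin{lemma}[\cite{CM}]\label{lem:wr}
Let $L\subset P$ have dimension $|\lambda|$. No nonzero element of $L$ vanishes on general jets of type $\lambda$.
\end{lemma}
\begin{proof}
Choose a curve $t\mapsto(t,t^n,t^{n^2},\dots)$ with $n$ so large that restriction to it is injective on $L$. At a general point of the curve the Wronskian of $L$ is nonzero. The jet of length $k_1$ at this point therefore imposes $k_1$ conditions. Replace $L$ by the subspace they define and repeat.
\end{proof}

The next lemma is an instance of the Horace method of A.~Hirschowitz~\cite{Hir}. Related interpolation results are known for jets of length two~\cite{AV} and in the plane~\cite{Roe}. We need only one perfect type for each $(d,K)$, and the freedom to choose the lengths makes the counts exact.

\begin{lemma}\label{lem:horace}
Let $d,K\geqslant2$, and let $\lambda$ be perfect for $(d-1,K)$. Let $\mu$ be independent for $(d,K-1)$ and complete for $(d,K-2)$, with
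\begin{equation}\label{eq:count}
 \|\mu\|_d=N(d,K-1)-|\lambda|\,.
\end{equation}
Then $\lambda\cup\mu$ is perfect for $(d,K)$.
\end{lemma}
\begin{proof}
Since $\|\lambda\|_d=N(d-1,K)+|\lambda|$, we have $\|\lambda\cup\mu\|_d=N(d,K)$. It remains to prove completeness.

Choose general jets of type $\mu$, with base points off the hyperplane $H=\{p_d=0\}$. The space $L\subset P_{K-1}$ of polynomials singular along them has dimension $|\lambda|$. Along these jets, $p_dh$ is singular if and only if $h$ is. By completeness of $\mu$ for $(d,K-2)$, restriction to $H$ is therefore injective on $L$.

Now choose general jets of type $\lambda$ inside $H$, and let $g\in P_K$ be singular along all the chosen jets. As $\lambda$ is perfect, $g|_H=0$. So $g=p_dh$ with $h\in L$. On $H$ we have $h=\partial_dg$, and hence $h|_H$ vanishes on the jets of type $\lambda$. By Lemma~\ref{lem:wr}, $h|_H=0$. Thus $h=0$.
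\end{proof}

\begin{corollary}\label{cor:plane}
If $\mu$ is perfect for $(2,K-2)$, then $(K)\cup\mu$ is perfect for $(2,K)$.
\end{corollary}
\begin{proof}
Take $\lambda=(K)$ and note that $N(2,K-1)-K=N(2,K-2)$.
\end{proof}

\begin{theorem}\label{thm:exist}
For $d=2,3$ there is a Hamiltonian closure of every order $K\geqslant3$. For each $d\geqslant4$ there is one of every sufficiently large order.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:perfect}, it suffices to find perfect types.

\emph{The case $d=2$.} The type $(1)$ is perfect for $K=1$. The type $(3,2,1)$ is perfect for $K=4$, see appendix~\ref{app}. Corollary~\ref{cor:plane} gives all other $K\geqslant3$.

\emph{The case $d=3$.} If $K$ is odd or $K=6$, then $4$ divides $N(3,K)$, and Theorem~\ref{thm:AH} gives a perfect type $1^s$. For $K=4$ see appendix~\ref{app}. Let $K\geqslant8$ be even.

There is a type $\lambda$, perfect for $(2,K)$, with $|\lambda|$ divisible by $4$. For $K=8$ take $(8,6,3,2,1)$. For $K=10$, the type $1^{22}$ and the three types in appendix~\ref{app} have $|\lambda|=22,23,24,25$. By Corollary~\ref{cor:plane}, four consecutive values of $|\lambda|$ then occur for every even $K\geqslant10$.

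Since $K-1$ is odd, we can write $N(3,K-1)-|\lambda|=4s$. From $|\lambda|\leqslant N(2,K)/2\leqslant N(2,K-1)$ we get $4s\geqslant N(3,K-2)$. By Theorem~\ref{thm:AH}, the type $\mu=1^s$ satisfies the hypotheses of Lemma~\ref{lem:horace}.

\emph{The case $d\geqslant4$.} We use induction on $d$. Let $K$ be large and let $\lambda$ be perfect for $(d-1,K)$. Then
\[
 \frac{N(d-1,K)}{d}\leqslant|\lambda|\leqslant\frac{N(d-1,K)}{d-1}\,.
\]
So both $|\lambda|$ and $N(d-1,K-1)-|\lambda|$ tend to infinity with $K$. As $kd+1\equiv1-k$ modulo $d+1$, there is a type $\mu=(k,1^s)$ with $1\leqslant k\leqslant d+1$ satisfying~\eqref{eq:count}. Put $c=kd+1$, which is bounded in terms of $d$. For large $K$,
\[
 (d+1)s-N(d,K-2)=N(d-1,K-1)-|\lambda|-c\geqslant0\,.
\]
By Theorem~\ref{thm:AH}, $\mu$ is complete for $(d,K-2)$.

It remains to show that $\mu$ is independent for $(d,K-1)$. A quotient of $P$ of dimension $c$ is spanned by $P_{c-1}$. So for $K\geqslant c$ the jet of length $k$ defines a subspace $L\subset P_{K-1}$ of codimension $c$. Impose singularity at general points on $L$ one after another, and let $a_j\leqslant d+1$ be the number of new conditions at the $j$-th step. Extra earlier points cannot increase this number, so the sequence $a_j$ is nonincreasing.

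Let $r=\lfloor N(d,K-1)/(d+1)\rfloor$. By Theorem~\ref{thm:AH}, $a_1+\dots+a_r\geqslant r(d+1)-c$. Hence $a_j=d+1$ for $j\leqslant r-c$. For large $K$ we have $s\leqslant r-c$, since $|\lambda|\to\infty$. Thus $\mu$ is independent, and Lemma~\ref{lem:horace} completes the induction.
\end{proof}

\section{Examples: 13 and 20 moments}\label{sec:ex}

Let $d=3$. By Theorem~\ref{thm:two}, the ten moments formed by the density, the momentum and the pressure tensor admit no Hamiltonian closure. We consider the two usual ways of adding a heat flux.

\paragraph{The heat flux tensor.}
Here $V=P_3$ has dimension $20$. By Theorem~\ref{thm:pos}, a nonnegative Hamiltonian closure consists of five cold streams. Equation~\eqref{eq:waring} is then Sylvester's pentahedral decomposition of a quaternary cubic. It is generically unique, so there is only one such closure. Its moments of orders four and five are rational functions of the twenty retained ones.

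\paragraph{The heat flux vector.}
Here $V$ is spanned by $P_2$ and the three polynomials $p_i|p|^2$. Since $4$ does not divide $13$, no nonnegative Hamiltonian closure exists. A signed one is provided by the quadrupole family of~\cite{SW,Burby},
\[
 \hat f=q(\xi)\,e^{\xi\cdot v},\qquad\deg q\leqslant2,
\]
which has $13$ parameters. Its tangent space is spanned by $e^{\xi\cdot v}$ times the polynomials of degree at most two and the three polynomials $\xi_iq$. So~\eqref{eq:adm} holds.

All moments of $f$ about $v$ of order at least three vanish. In particular $\av{(p-v)|p-v|^2}=0$, which says that $v$ is a critical point of
\[
 \Phi(v)=m\bigl(|p-v|^4-|p|^4\bigr)\,.
\]
The argument of $m$ lies in $V$. The Hessian of $\Phi$ is $4(\operatorname{tr}S)\,{\rm Id}+8S$, where $S_{ij}=m((p_i-v_i)(p_j-v_j))$. If the density is positive and the pressure tensor is positive definite, this Hessian is positive definite and $\Phi$ tends to infinity with $|v|$. Then $v$ is a smooth single valued function of $m$, and $q$ is recovered from the moments of order at most two about $v$. We obtain a Hamiltonian closure of the $13$ moments on the whole set of such states, with no bound on the heat flux.

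\appendix
\section{Perfect types in small degrees}\label{app}

Each row of the table is an application of Lemma~\ref{lem:horace}. The fourth column checks~\eqref{eq:count}.
\[
\begin{array}{c|c|c|c|c}
 (d,K)&\lambda&\mu&\|\mu\|_d=N(d,K-1)-|\lambda|&|\lambda\cup\mu|\\ \hline
 (2,4)&(2,1)&(3)&7=10-3&6\\
 (2,9)&(3,1^3)&1^{13}&39=45-6&19\\
 (2,10)&(4,1^3)&1^{16}&48=55-7&23\\
 (2,10)&(6,1^2)&(2,1^{14})&47=55-8&24\\
 (2,10)&(10)&1^{15}&45=55-10&25\\
 (3,4)&(3,2,1)&(2,2)&14=20-6&10
\end{array}
\]
In the first five rows $\lambda$ is perfect because $\|\lambda\|_1=K+1$. In the last row it is perfect by the first row. Where $\mu=1^s$, the hypotheses on $\mu$ follow from Theorem~\ref{thm:AH}, since $N(2,7)=36$ and $N(2,8)=45$. Three types remain.

\paragraph{$\mu=(3)$, $d=2$.}
It is independent in degree $3$, being part of the type $(3,1)$, which is perfect by Corollary~\ref{cor:plane}. If $g\in P_2$ is singular along a general jet of length three, its derivatives are zero by Lemma~\ref{lem:wr} applied to $P_1$. Hence $g=0$, and $\mu$ is complete in degree $2$.

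\paragraph{$\mu=(2,1^{14})$, $d=2$.}
It is independent in degree $9$, because it is obtained from the perfect type $(3,1^{16})$ of the second row by shortening and deleting parts. It is complete in degree $8$, because $1^{15}$ is.

\paragraph{$\mu=(2,2)$, $d=3$.}
Two general jets of length two span skew lines. Choose homogeneous coordinates $z_0,\dots,z_3$ in which the first jet is based at the coordinate point of $z_0$ and directed to that of $z_1$. Do the same for the second jet with $z_2,z_3$. A cubic is singular along the first jet when its seven monomials divisible by $z_0^2$ or $z_0z_1$ are absent. For the second jet the condition concerns the seven monomials divisible by $z_2^2$ or $z_2z_3$. The two sets are disjoint, so $\mu$ is independent in degree $3$. The derivatives of a quadric singular along both jets are linear forms vanishing on two skew lines. They are zero, so $\mu$ is complete in degree $2$.

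\end{document}
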